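\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Nodal sets with coefficients measurable in time]{Nodal sets of parabolic equations with coefficients measurable in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nodal sets $Z_t=\{x:u(x,t)=0\}$ of solutions to $\partial_tu=\partial_i(a^{ij}\partial_ju)+b^i\partial_iu+cu$. Huang and Jiang proved that the nodal set of a nonzero time slice has locally finite $\cH^{n-1}$-measure if $a$ is Lipschitz in space and $\frac12$-H\"older in time. We show that time regularity is needed only for the normalized matrix $a/\tr a$, and that the exponent $\frac13$ suffices for it. In particular, for isotropic equations in any dimension, the theorem holds at every time for a diffusion coefficient that is Lipschitz in space and merely measurable in time.

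In the first part we prove that such solutions vanish to finite order. The main tool is a Carleman estimate whose weight is adapted to the coefficient. In the second part we deduce a Minkowski estimate for $Z_t$ from a bound on the vanishing order. This part applies to every elliptic matrix that is Dini continuous in space and measurable in time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How large the zero set of a solution can be depends on the regularity of the equation. In this paper we ask how much regularity in time is needed to control the zero set of a parabolic solution at a fixed time. Let $u$ be a weak solution of
\begin{equation}\label{e:eq}
\partial_tu=\partial_i(a^{ij}(x,t)\partial_ju)+b^i(x,t)\partial_iu+c(x,t)u
\end{equation}
in $Q_2$. Here $Q_r(x,t)=B_r(x)\times(t-r^2,t]\subset\RR^n\times\RR$ and $Q_r=Q_r(0,0)$. The coefficients are real and measurable, $a=(a^{ij})$ is symmetric, and
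\begin{equation}\label{e:ell}
(1+\lambda)^{-1}I\le a\le(1+\lambda)I,\qquad |b|,|c|\le\lambda.
\end{equation}
We write $Z_t=\{x\in B_2:u(x,t)=0\}$, and $B_r(E)$ denotes the $r$-neighborhood of a set $E$.

\subsection{Finite Measure Theorem}

For elliptic equations, upper bounds for the measure of nodal sets were proved by Donnelly--Fefferman \cite{DF} in the analytic case, and by Hardt--Simon \cite{HS} and Logunov \cite{Log} without analyticity. Recently Xu--Yau--Zhang \cite{XYZ} found how the best exponent for eigenfunctions grows with the dimension.

For parabolic equations, Angenent \cite{An} treated $n=1$ and Lin \cite{Lin} treated analytic time-independent coefficients. Space-time nodal sets were estimated by Han--Lin \cite{HL} and by Hallgren--Koirala--Ma \cite{HKM}. The work closest to ours is that of Huang--Jiang \cite{HJ}. They bound $\cH^{n-1}(Z_{t_0}\cap B_1)$ for every nonzero time slice under the condition
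\begin{equation}\label{e:HJ}
|a(x,t)-a(y,s)|\le\lambda(|x-y|^2+|t-s|)^{1/2}.
\end{equation}

We keep the spatial part of this condition,
\begin{equation}\label{e:lip}
|a(x,t)-a(y,t)|\le\lambda|x-y|,
\end{equation}
and split $a$ into a scalar factor and an anisotropy,
\[
a=\gamma g,\qquad \gamma=\tr a,\qquad g=a/\tr a.
\]
We assume no regularity of $\gamma$ in time. Of the anisotropy we require
\begin{equation}\label{e:aniso}
|g(x,t)-g(x,s)|\le\lambda|t-s|^{1/3}.
\end{equation}

\begin{theorem}\label{t:main}
Let $u\in L^2(Q_2)$ solve \eqref{e:eq}, and assume \eqref{e:ell}, \eqref{e:lip} and \eqref{e:aniso}. Let $-4<t_0\le0$ and $u(\cdot,t_0)\not\equiv0$. Then
\[
\Lambda=\int_{Q_2}u^2\,dx\,dt\Big/\int_{B_{3/2}}u^2(x,t_0)\,dx
\]
is finite, and there is $C=C(n,\lambda,\Lambda,t_0)$ such that
\begin{equation}\label{e:main}
\cH^{n-1}(Z_{t_0}\cap B_1)\le C,\qquad \Vol\big(B_r(Z_{t_0}\cap B_1)\big)\le Cr\quad(0<r\le1).
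\end{equation}
\end{theorem}

Condition \eqref{e:HJ} implies \eqref{e:lip} and \eqref{e:aniso} with a larger $\lambda$, so the equations of \cite{HJ} are included. If $a$ is a multiple of the identity, then \eqref{e:aniso} holds trivially. This gives the following.

\begin{corollary}
The estimates \eqref{e:main} hold in every dimension for
\[
\partial_tu=\Div(\kappa(x,t)\nabla u)+b\cdot\nabla u+cu
\]
under \eqref{e:ell}, whenever the scalar $\kappa$ is $\lambda$-Lipschitz in $x$ and measurable in $t$.
\end{corollary}

\begin{remark}
The essential gain is the absence of any time regularity for $\gamma$. The exponent $\frac13$ for $g$ comes from a routine mollification in time. For $n\ge3$, Lipschitz continuity in $x$ cannot be replaced in Theorem \ref{t:main} by H\"older continuity, by the elliptic examples in \cite{Mil,Pl}.
\end{remark}

\begin{remark}
The theorem covers the inequality $|\partial_tu-a^{ij}\partial_{ij}u|\le\lambda(|\nabla u|+|u|)$, which can be written in the form \eqref{e:eq}. The constant is uniform when $t_0$ stays away from $-4$. Some dependence on $t_0$ is necessary: for $u=e^{-k^2(t+4)}\sin kx_1$ and $t_0=-4+k^{-2}\log k$, the ratio $\Lambda$ stays of order one as $k\to\infty$.
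\end{remark}

Huang and Jiang also treat coefficients that are H\"older continuous in space and time, assuming a doubling condition. For that result we remove time regularity from the whole matrix. Put $U_x(r)=(\fint_{Q_r(x,0)}u^2)^{1/2}$.

\begin{theorem}\label{t:dini}
Let $0<r_*\le1$, and let $u$ be a square integrable solution of \eqref{e:eq} in $B_2\times(-r_*^2,0]$. Assume \eqref{e:ell} and
\[
|a(x,t)-a(y,t)|\le\omega(|x-y|),\qquad\int_0^1\frac{\omega(r)}{r}\,dr<\infty,
\]
with $\omega$ nondecreasing. Suppose that for some $\mu>0$ and some integer $m\ge1$,
\begin{equation}\label{e:order}
U_x(r)\ge\mu r^mU_x(r_*)>0\qquad\text{for }x\in B_1,\ 0<r\le r_*.
\end{equation}
Then \eqref{e:main} holds for $t_0=0$, with $C=C(n,\lambda,\omega,m,\mu,r_*)$.
\end{theorem}

\begin{remark}
Iterating the doubling condition of \cite{HJ} gives \eqref{e:order}. Our proof counts zeros in thin tubes and does not use a neck decomposition.
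\end{remark}

\subsection{Finite Vanishing Order Theorem}

Under \eqref{e:HJ}, condition \eqref{e:order} follows from the doubling estimates of Escauriaza--Fern\'andez--Vessella \cite{EFV}; see also \cite{EF,KT,Poon} for strong unique continuation. These results do not cover coefficients that are only measurable in time, and we replace them by the next theorem.

\begin{theorem}\label{t:order}
Under the assumptions of Theorem \ref{t:main}, there is $C=C(n,\lambda,t_0)$ such that, with $D=(2+\log(1+\Lambda))^C$,
\begin{equation}\label{e:lower}
\fint_{Q_r(x,t_0)}u^2\ge r^D\int_{Q_2}u^2\qquad\text{for }x\in B_1,\ 0<r\le1/D.
\end{equation}
Moreover, $u(\cdot,t_0)$ does not vanish to infinite order at any point of $B_1$.
\end{theorem}

The difficulty is the following. A Carleman weight $\Phi$ that isolates one time slice must depend strongly on time. The commutator then contains the time derivative of $\gamma^{-1}\partial_t\Phi$. Integrating $\gamma$ into the weight removes this term, but leaves a weight that is only Lipschitz in $x$. We therefore absorb into $\Phi$ only the part of $\gamma$ that oscillates faster in time than in space. This costs a logarithm of the Carleman parameter, which a chain of slowly shrinking balls can tolerate. Regularizing in time at a scale that depends on the spatial frequency is an idea from \cite{CDS}; see \cite{DP} for its use in backward uniqueness.

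\begin{remark}
We do not obtain the optimal dependence of \eqref{e:main} on $\Lambda$. We also do not address whether the exponent in \eqref{e:aniso} can be lowered.
\end{remark}

\subsection{Outline}
Section \ref{s:back} fixes normalizations. In Section \ref{s:carl} we construct the weight, prove the Carleman estimate, and deduce a three-ball inequality in a time slice. In Section \ref{s:freq} we combine it with a frequency function to prove \eqref{e:lower}. Section \ref{s:tan} proves quantitative uniqueness of tangent maps without time regularity. Section \ref{s:proof} completes the proofs of the main theorems.

\section{Background and Normalizations}\label{s:back}

We freely use energy estimates, the comparison principle, and the local boundedness and H\"older continuity of weak solutions; see \cite{LSU}. Under \eqref{e:lip}, difference quotients in $x$ also give interior $L^2$ estimates for $D_x^2u$ and $\partial_tu$, valid up to the top of a cylinder. The symbols $\nabla$ and $D^j$ denote spatial derivatives.

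\subsection{Normalized coordinates}
In Sections \ref{s:back}--\ref{s:freq} we assume the hypotheses of Theorem \ref{t:main} and $\Lambda<\infty$. Put $L=2+\log(1+\Lambda)$ and $T=t_0+4$, and translate $t_0$ to $0$. Unless stated otherwise, $C$ depends only on $n$, $\lambda$ and a lower bound for $T$. We multiply $u$ by a constant so that $\int_{Q_2}u^2$ equals a small number depending on these data. Then
\begin{equation}\label{e:norm}
|u|\le1\ \text{ in }\Omega=B_{15/8}\times(-T/2,0],\qquad
\|u\|_{W^{2,1}_2(\Omega)}\le1,\qquad \sup_{B_{3/2}}|u(\cdot,0)|>e^{-CL}.
\end{equation}

Given $x_0\in B_{7/4}$, the \emph{normalized coordinates at $x_0$} are
\[
y=g(x_0,0)^{-1/2}(x-x_0),\qquad \tilde t=\int_0^t\gamma(x_0,t')\,dt'.
\]
Both changes are bi-Lipschitz. The equation keeps its form, with scalar factor $\gamma/\gamma(x_0,t)$ and matrix $g(x_0,0)^{-1/2}g\,g(x_0,0)^{-1/2}$. We again call these $\gamma$ and $g$, and write $t$ for $\tilde t$. Both are $C$-Lipschitz in space, $g$ satisfies \eqref{e:aniso} with a constant $C$, and
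\begin{equation}\label{e:coord}
\gamma(0,t)\equiv1,\qquad g(0,0)=I.
\end{equation}

\subsection{Forward propagation}

\begin{lemma}\label{l:fwd}
Let $u$ solve \eqref{e:eq} on $\bar B_R(x)\times[-\tau,0]$, where $\tau\le R^2\le1$. Assume \eqref{e:ell}, \eqref{e:lip} and $|u|\le1$. Then, with $C=C(n,\lambda)$,
\[
|u(x,0)|\le C\tau^{-n/4}\|u(\cdot,-\tau)\|_{L^2(B_R(x))}+Ce^{-R^2/(C\tau)}.
\]
\end{lemma}

\begin{proof}
Let $u_1$ be the solution with the initial data of $u$ and zero lateral data. The energy estimate and local boundedness bound $|u_1(x,0)|$ by the first term. Since $\nabla a$ is bounded, for every $\kappa>0$ the function
\[
\sum_{i,\pm}\exp\Big(\kappa\big(\pm(y-x)_i-R/\sqrt n\big)+C(1+\kappa^2)(t+\tau)\Big)
\]
is a supersolution. It is at least $1$ on the lateral boundary, so it dominates $|u-u_1|$. Take $\kappa$ to be a small multiple of $R/\tau$.
\end{proof}

\section{Carleman Estimate with a Rough Scalar Factor}\label{s:carl}

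Fix $0<\alpha<1$. In the first two subsections, constants depend only on $n$ and $\alpha$, and $h,\epsilon>0$ are small in terms of these. We use the fast time $s=t/h$ and the operator
\[
P=h\partial_s-h^2\gamma\Div(g\nabla\,\cdot\,)\qquad\text{on }B_9\times[-1,0].
\]
We assume \eqref{e:coord} and
\begin{equation}\label{e:small}
|\nabla\gamma|\le\frac{\epsilon}{\log(1/h)},\qquad|\nabla g|\le\epsilon,\qquad|g(x,s)-g(x,s')|\le\epsilon h^{1/3}|s-s'|^{1/3}.
\end{equation}
We start from a convexified Gaussian weight of the kind used in \cite{EF,EFV},
\[
\Phi_0=-\frac{|x|^2}{8\rho}-\log\rho+\rho,\qquad\rho=\alpha-s.
\]

\subsection{The corrected weight}

The next lemma perturbs $\Phi_0$ so that $\gamma^{-1}\partial_s\Phi$ is, up to a negligible error, Lipschitz in time.

\begin{lemma}\label{l:weight}
There are functions $\Phi=\Phi_0+\vartheta$ and $W=\partial_s\Phi_0+\nu$ such that, almost everywhere in $B_8\times[-1,0]$,
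\begin{gather}
|\vartheta|+|\nabla\vartheta|+|D^2\vartheta|+|\partial_s\nabla\vartheta|+|\nu|+|\nabla\nu|+|\partial_s\nu|\le C\epsilon,\label{e:w1}\\
|\partial_s\Phi-\gamma W|\le Ch.\label{e:w2}
\end{gather}
\end{lemma}

\begin{proof}
For $F$ on $\RR^n\times[-1,0]$ let $\|F\|_*=\|F\|_\infty+\|\nabla F\|_\infty$. Let $\psi_k$ be a standard spatial mollifier at scale $2^{-k}$, and let $J=\lceil\log_2(1/h)\rceil$. Put $F_0=F*\psi_0$ and $F_k=F*(\psi_k-\psi_{k-1})$ for $k\ge1$. Define
\[
\vartheta_k(x,s)=\int_{-1}^se^{-2^k(s-s')}F_k(x,s')\,ds',\qquad
\vartheta[F]=\sum_{k=0}^J\vartheta_k,\qquad\nu[F]=-\sum_{k=0}^J2^k\vartheta_k.
\]
Since $\partial_s\vartheta_k=F_k-2^k\vartheta_k$, we have
\begin{equation}\label{e:split}
\partial_s\vartheta[F]=F*\psi_J+\nu[F].
\end{equation}
For $j=0,1,2$ we have $|D^jF_k|\le C2^{(j-1)k}\|F\|_*$, and hence
\[
|D^j\vartheta_k|\le C2^{(j-2)k}\|F\|_*,\qquad|D^j\partial_s\vartheta_k|\le C2^{(j-1)k}\|F\|_*.
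\]
So for $\vartheta[F]$ and $\nu[F]$ the left side of \eqref{e:w1} is at most $CJ\|F\|_*$.

Let $\beta=\chi(\gamma-1)$, where $\chi\in C_c^\infty(B_9)$ equals $1$ on $B_8$. By \eqref{e:coord} and \eqref{e:small}, $\|\beta\|_*\le C\epsilon/J$. For small $\epsilon$ the affine map
\[
F\longmapsto\beta\,(\partial_s\Phi_0+\nu[F])
\]
is therefore a contraction for $\|\cdot\|_*$. Its fixed point satisfies $\|F\|_*\le C\epsilon/J$. With $\vartheta=\vartheta[F]$ and $\nu=\nu[F]$ we obtain \eqref{e:w1}. On $B_8$, identity \eqref{e:split} gives
\[
\partial_s\Phi-\gamma W=F*\psi_J-(\gamma-1)(\partial_s\Phi_0+\nu)=F*\psi_J-F.
\]
This is at most $C2^{-J}\|F\|_*$ in absolute value, which proves \eqref{e:w2}.
\end{proof}

\subsection{The Carleman estimate}

\begin{proposition}\label{p:carl}
If $\epsilon$ and $h$ are small enough, then $|\Phi-\Phi_0|\le1$. Moreover, every $w\in W^{2,1}_2$ with compact support in $B_8\times(-1,0]$ satisfies
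\[
\iint e^{2\Phi/h}\big(w^2+h^2|\nabla w|^2\big)\le\frac Ch\iint e^{2\Phi/h}|Pw|^2+C\int_{B_{4\sqrt\alpha}\times\{0\}}e^{2\Phi/h}w^2.
\]
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{e:w1}.

\textbf{Step 1: Conjugation.} Extend $g$ constantly in $s$ outside $[-1,0]$, and let $\bar g$ be its mollification in $s$ at scale $\sqrt h$. By \eqref{e:small},
\[
|g-\bar g|\le C\epsilon\sqrt h,\qquad|\bar g-I|+|\nabla\bar g|+|\partial_s\bar g|\le C\epsilon.
\]
Put $v=e^{\Phi/h}w$, $X=\gamma\bar g\nabla\Phi$ and $q=\bar g\nabla\Phi\cdot\nabla\Phi+W$. Define
\[
Av=h\partial_sv+2hX\cdot\nabla v,\qquad Sv=-h^2\Div(\bar g\nabla v)-qv.
\]
A direct computation gives $e^{\Phi/h}Pw=Av+\gamma Sv+\mathcal R$, where
\[
\mathcal R=(\gamma W-\partial_s\Phi)v+h\gamma\Div(\bar g\nabla\Phi)\,v-e^{\Phi/h}h^2\gamma\Div((g-\bar g)\nabla w).
\]
Let $\|\cdot\|$ be the space-time $L^2$ norm, and let $\|v\|_1^2=\|v\|^2+h^2\|\nabla v\|^2$. The matrix $\bar g$ is Lipschitz and close to $I$, and $q$ is bounded, so
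\begin{equation}\label{e:elliptic}
\|v\|_1+h^2\|D^2v\|\le C(\|Sv\|+\|v\|).
\end{equation}
With Lemma \ref{l:weight} this gives
\begin{equation}\label{e:rem}
\|\mathcal R\|\le C(\epsilon\sqrt h+h)(\|Sv\|+\|v\|).
\end{equation}

\textbf{Step 2: The cross term.} Let
\[
X_0=\nabla\Phi_0=-\frac{x}{4\rho},\qquad q_0=|\nabla\Phi_0|^2+\partial_s\Phi_0=-\frac{|x|^2}{16\rho^2}+\frac1\rho-1.
\]
By \eqref{e:w1}, the function $q-q_0$ and its first derivatives in both $x$ and $s$ are $O(\epsilon)$. So are $X-X_0$ and its first derivatives in $x$. We will not differentiate $X$ or $\gamma$ in time. Put
\[
E(s)=\int vSv\,dx=\int\big(h^2\bar g\nabla v\cdot\nabla v-qv^2\big)\,dx.
\]
Since $v$ vanishes near $s=-1$ and $\partial_s\rho=-1$, integration by parts gives
\[
\iint\rho\,h\,\partial_sv\,Sv=\frac h2\Big(\alpha E(0)+\int E\,ds\Big)+\frac h2\iint\rho\big(v^2\partial_sq-h^2\partial_s\bar g\nabla v\cdot\nabla v\big).
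\]
At each time we also have
\[
2h\int(X\cdot\nabla v)Sv=h\int\Big(2h^2\bar g^{ij}\partial_jX^k\partial_iv\,\partial_kv-h^2\partial_k(X^k\bar g^{ij})\partial_iv\,\partial_jv+\Div(qX)v^2\Big).
\]
Replace $\bar g,X,q$ in the bulk terms by $I,X_0,q_0$. After integration in $s$ the error is $O(\epsilon h\|v\|_1^2)$. The last integral becomes
\[
\int\Big(-\frac{h^2}{2\rho}|\nabla v|^2+\frac n{4\rho}\big(h^2|\nabla v|^2-q_0v^2\big)+(X_0\cdot\nabla q_0)v^2\Big).
\]
Up to the same error, we may replace $\int h^2|\nabla v|^2$ by $E+\int q_0v^2$. Now
\[
\frac12\partial_sq_0+X_0\cdot\nabla q_0-\frac{q_0}{2\rho}=\frac1{2\rho},\qquad\int|E|\,ds\le\|v\|\,\|Sv\|.
\]
Therefore
\begin{equation}\label{e:cross}
\iint\rho\,Av\,Sv\ge\frac h2\|v\|^2+\frac{h\alpha}2E(0)-Ch\|v\|\,\|Sv\|-C\epsilon h\|v\|_1^2.
\end{equation}

\textbf{Step 3: Absorption.} At $s=0$ and $|x|\ge4\sqrt\alpha$ we have $q_0\le-1$, hence $q\le0$. Thus $E(0)\ge-C\int_{B_{4\sqrt\alpha}}v^2(\cdot,0)$. Multiply $Av+\gamma Sv$ by $\rho Sv$ and integrate. By \eqref{e:cross} and \eqref{e:elliptic}, for small $\epsilon$ and $h$,
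\[
\|Sv\|^2+h\|v\|_1^2\le C\|Av+\gamma Sv\|^2+Ch\int_{B_{4\sqrt\alpha}}v^2(\cdot,0).
\]
By \eqref{e:rem} we may replace $Av+\gamma Sv$ by $e^{\Phi/h}Pw$. Dividing by $h$ finishes the proof.
\end{proof}

\subsection{Three-ball inequality in a time slice}

We return to the solution normalized by \eqref{e:norm}.

\begin{proposition}\label{p:three}
There is $C_1=C_1(n,\lambda)$ with the following property. For every $K\ge16$ there are $\epsilon_K\in(0,1)$ and $M_*\ge3$, depending on $K,n,\lambda,T$, such that for $x_0\in B_{7/4}$, $M\ge M_*$ and $0<\ell\le\epsilon_K/\log M$,
\[
\max_{\bar B_\ell(x_0)}|u(\cdot,0)|\ge e^{-M}\quad\Longrightarrow\quad\max_{\bar B_{\ell/K}(x_0)}|u(\cdot,0)|\ge K^{-C_1M}.
\]
\end{proposition}

\begin{proof}
Let $\varsigma=1/50$. Pass to normalized coordinates at $x_0$, and rescale parabolically, taking a large multiple of $\ell$ as unit length. We can arrange that $\bar B_\ell(x_0)$ is mapped into $B_\varsigma$, and that the image of $\bar B_{\ell/K}(x_0)$ contains $B_{4\sqrt\alpha}$. Here $\alpha=1/(CK^2)\le\varsigma^2$ with $C=C(n,\lambda)$.

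If $\epsilon_K$ is small, the rescaled solution is defined and bounded by $1$ on $B_{10}\times[-1,0]$. Moreover $|\nabla\gamma|+|\nabla g|+|b|+|c|\le C\ell$, and the time seminorm of $g$ is at most $C\ell^{2/3}$. Put $h=c_0/M$ and $s=t/h$, where $c_0=c_0(n,\lambda)>0$ is chosen below. For small $\epsilon_K$ and large $M_*$, conditions \eqref{e:small} hold and Proposition \ref{p:carl} applies.

Suppose the conclusion fails. If $C_1$ is large in terms of $n,\lambda,c_0$, then $|u(\cdot,0)|\le\alpha^{2/h}$ on $B_{4\sqrt\alpha}$. Let $w=\zeta u$, where the cutoff $\zeta(x,s)$ is supported in $B_8\times(-1,0]$ and equals $1$ on $B_4\times[-\frac12,0]$. The equation gives
\[
|Pw|\le Ch(|w|+h|\nabla w|)+C(|u|+h|\nabla u|)\mathbf 1_{\{\zeta\ne1\}}.
\]
The first term is absorbed in the Carleman estimate. For the second, Caccioppoli's inequality gives $\iint h^2|\nabla u|^2\,dx\,ds\le C$ on the support of $\zeta$.

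From $|\Phi-\Phi_0|\le1$ we read off three bounds:
\begin{enumerate}
\item $\Phi\le3$ where $\zeta\ne1$;
\item $\Phi\le2\log(1/\alpha)$ at $s=0$;
\item $\Phi\ge5$ on $B_{2\varsigma}\times[-2\varsigma^2,-\varsigma^2]$.
\end{enumerate}
Hence, with $C_K$ depending also on $K$,
\[
e^{10/h}\int_{-2\varsigma^2}^{-\varsigma^2}\!\int_{B_{2\varsigma}}u^2\,dx\,ds\le C_Kh^{-1}e^{6/h}.
\]
In the time variable $t$, this yields $\tau\in[\varsigma^2h,2\varsigma^2h]$ with $\|u(\cdot,-\tau)\|_{L^2(B_{2\varsigma})}\le e^{-1/h}$, provided $h$ is small. Lemma \ref{l:fwd} with $R=\varsigma$ gives
\[
\sup_{B_\varsigma}|u(\cdot,0)|\le Ch^{-n/4}e^{-1/h}+Ce^{-1/(Ch)},\qquad C=C(n,\lambda).
\]
Choose $c_0=\frac12\min\{1,1/C\}$. For small $h$ the right side is less than $e^{-c_0/h}=e^{-M}$. This contradicts the hypothesis.
\end{proof}

\section{Frequency and Vanishing Order}\label{s:freq}

We first obtain a lower bound that is only subexponential in $1/r$. A frequency function then improves it to a power of $r$.

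\subsection{A subexponential lower bound}

\begin{lemma}\label{l:subexp}
For $x\in B_1$ and $0<r\le L^{-C}$ we have $\max_{\bar B_r(x)}|u(\cdot,0)|\ge\exp(-r^{-1/20})$.
\end{lemma}

\begin{proof}
Fix $K\ge16$ with $C_1\log K\le K^{1/40}$. By \eqref{e:norm} there are $M_0=CL\ge M_*$ and $x_0\in B_{3/2}$ with $|u(x_0,0)|\ge e^{-M_0}$. Put
\[
M_j=K^{j/40}M_0,\qquad\ell_j=\epsilon_K/\log M_j.
\]
Suppose $|u(x_j,0)|\ge e^{-M_j}$ and $|x_j-x|>\ell_j$. Let $z_j$ be the point of the segment $[x_j,x]$ at distance $\ell_j$ from $x_j$. Proposition \ref{p:three} at $z_j$ gives $x_{j+1}\in\bar B_{\ell_j/16}(z_j)$ with $|u(x_{j+1},0)|\ge e^{-M_{j+1}}$. Then
\[
|x_{j+1}-x|\le|x_j-x|-\tfrac{15}{16}\ell_j,\qquad|x_{j+1}|\le\max\{|x_j|,1\}+\tfrac1{16}\ell_j.
\]
Thus $\sum\ell_j<3$ along the chain, and all the points stay in $B_{7/4}$. On the other hand,
\[
\sum_{j<J}\ell_j\ge C^{-1}\log\frac{\log M_J}{\log M_0}.
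\]
So the chain stops at an index $J$ with $M_J\le M_0^C$ and $|x_J-x|\le\ell_J$.

Since $K^{-i}\ell_J\le\ell_{J+i}$, repeated use of Proposition \ref{p:three} at $x$ gives
\[
\max_{\bar B_{K^{-i}\ell_J}(x)}|u(\cdot,0)|\ge e^{-M_{J+i}}\qquad(i\ge0).
\]
Take the least $i$ with $K^{-i}\le r$. Then $M_{J+i}\le M_J(K/r)^{1/40}$, which is at most $r^{-1/20}$ when $r\le M_J^{-40}/K$.
\end{proof}

\subsection{Almost monotone frequency}

We use Poon's frequency \cite{Poon}. The expression of its derivative as a variance also appears in \cite{WZ}.

\begin{proposition}\label{p:lower}
The estimate \eqref{e:lower} holds.
\end{proposition}

\begin{proof}
Fix $x\in B_1$ and use normalized coordinates at $x$. Let $w=\chi u$, where $\chi$ is a spatial cutoff equal to $1$ on $B_d$ and supported in $B_{2d}$, with $d=d(n,\lambda)$ small. Let $d\mathfrak g=(2\pi)^{-n/2}e^{-|z|^2/2}dz$ and $\cL=-\Delta+z\cdot\nabla$. Norms and inner products are those of $L^2(\mathfrak g)$. We use the standard relations
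\[
\langle\cL\Psi,\Psi\rangle=\|\nabla\Psi\|^2,\quad\|\cL\Psi\|^2=\|D^2\Psi\|^2+\|\nabla\Psi\|^2,\quad\||z|\Psi\|^2\le4\|\nabla\Psi\|^2+2n\|\Psi\|^2.
\]
For $\rho=e^\sigma$ put $\Psi(z,\sigma)=w(\sqrt{2\rho}\,z,-\rho)$ and
\[
H=\|\Psi\|^2\le1,\qquad N=\frac{\|\nabla\Psi\|^2}H,\qquad V=\frac{\|(\cL-N)\Psi\|^2}H.
\]
Fix $\rho_0=e^{\sigma_0}=L^{-C}$ with $C$ large. From now on $\rho\le\rho_0$.

\textbf{Step 1: A lower bound for $H$.} By Lemma \ref{l:subexp} there is a point $y$ with $|y|\le C\sqrt\rho$ and $|u(y,0)|\ge\exp(-\rho^{-1/40})$. Apply Lemma \ref{l:fwd} at $y$, with $\tau=\rho$ and $R^2=\rho^{19/20}$. The error term $C\exp(-\rho^{-1/20}/C)$ is negligible. On $B_{2R}$ the Gaussian factor $e^{-|\cdot|^2/(4\rho)}$ is at least $\exp(-\rho^{-1/20})$. Hence
\begin{equation}\label{e:H}
H\ge\exp(-\rho^{-1/10}).
\end{equation}

\textbf{Step 2: Differential inequalities.} We have $\partial_\sigma\Psi=\frac12\cL\Psi+f$, where $f=-\rho(\partial_tw-\Delta w)$ at $(\sqrt{2\rho}\,z,-\rho)$. Up to a cutoff term supported outside $B_d$,
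\[
\partial_tw-\Delta w=\Div((\gamma g-I)\nabla w)+b\cdot\nabla w+cw.
\]
By \eqref{e:coord}, we have $|\gamma g-I|\le C\rho^{1/3}$ at time $-\rho$ on the ball $|y|\le\rho^{1/3}$. Outside this ball the Gaussian factor is at most $\exp(-\rho^{-1/3}/4)$, which is negligible compared with \eqref{e:H}. Let $\Xi(\rho)$ be the squared $W^{2,2}(B_{2d})$ norm of $u(\cdot,-\rho)$. By \eqref{e:norm}, $\int_0^{\rho_0}\Xi\,d\rho\le C$. Splitting the integrals at $|y|=\rho^{1/3}$ gives
\begin{align*}
\|f\|^2/H&\le C\rho^{2/3}\big(V+(N+1)^2\big)+\rho^2\Xi,\\
|\langle f,\Psi\rangle|/H&\le C\rho^{1/3}(N+1)+\rho^2\Xi.
\end{align*}
For the second inequality we first integrate the divergence term by parts.

The functions $H$ and $N$ are locally absolutely continuous in $\sigma$, and
\[
(\log H)'=N+\frac{2\langle f,\Psi\rangle}H,\qquad N'=V+\frac{2\langle(\cL-N)\Psi,f\rangle}H\ge\frac V2-\frac{2\|f\|^2}H.
\]
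Consequently
\begin{equation}\label{e:ode}
|(\log H)'-N|\le C\rho^{1/3}(N+1)+2\rho^2\Xi,\qquad\Big(\frac1{N+1}\Big)'\le C\rho^{2/3}+2\rho^2\Xi.
\end{equation}
Note that $\int_{-\infty}^{\sigma_0}\rho^2\Xi\,d\sigma\le C\rho_0$.

\textbf{Step 3: Conclusion.} By \eqref{e:H}, $H\le1$ and the first inequality in \eqref{e:ode}, there is $\sigma_1\in[\sigma_0-1,\sigma_0]$ with $N(\sigma_1)\le C\rho_0^{-1/10}$. For $\sigma\le\sigma_1$ the second inequality gives
\[
\frac1{N(\sigma)+1}\ge\frac1{N(\sigma_1)+1}-C\rho_0^{2/3}\ge\frac{\rho_0^{1/10}}C.
\]
Integrating the first inequality, we get $H\ge\rho^{D_1}$ for $\rho\le\rho_0/e$, where $D_1=C\rho_0^{-1/10}$.

Now let $r\le\min\{\rho_0,D_1^{-2}\}$ and take $\rho=r^3$. In the original coordinates,
\[
r^{3D_1}\le H\le\sup_{Q_{r/2}(x,0)}u^2+Ce^{-1/(Cr)}.
\]
The last term is at most $\frac12r^{3D_1}$. Local boundedness now gives \eqref{e:lower} with $D=L^C$.
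\end{proof}

\section{Quantitative Uniqueness of Tangent Maps}\label{s:tan}

In this section we assume only the hypotheses of Theorem \ref{t:dini}. We show that, outside a bounded number of scales, $u(\cdot,0)$ is close to one of $m+1$ fixed homogeneous polynomials. Results of this kind under stronger assumptions are in \cite{NV,HJ}. The approximation by polynomials follows \cite{AV,Han}. For a polynomial $p$ on $\RR^n$ we write $p^d$ for its homogeneous part of degree $d$, and $|p|=\max_d\sup_{B_1}|p^d|$.

\subsection{Equations with coefficients depending only on time}

Let $A(t)$ be a measurable matrix satisfying the bounds in \eqref{e:ell}. For a polynomial $p$, the finite sum
\[
\tilde p(\cdot,t)=\sum_{j\ge0}\frac1{j!}\Big(-\int_t^0A^{il}(\tau)\,d\tau\;\partial_i\partial_l\Big)^jp
\]
solves $\partial_t\tilde p=A^{il}(t)\partial_{il}\tilde p$, and $\tilde p(\cdot,0)=p$.

\begin{lemma}\label{l:taylor}
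Let $\partial_tw=A^{il}(t)\partial_{il}w$ in $Q_{1/2}$, and let $\pi$ be the Taylor polynomial of degree $m$ of $w(\cdot,0)$ at $0$. Then, with $C_0=C_0(n,\lambda,m)$ and $0<\theta\le\frac14$,
\[
|\pi|\le C_0\|w\|_{L^2(Q_{1/2})},\qquad\sup_{Q_\theta}|w-\tilde\pi|\le C_0\theta^{m+1}\|w\|_{L^2(Q_{1/2})}.
\]
\end{lemma}

\begin{proof}
Normalize $\|w\|_{L^2(Q_{1/2})}=1$. Spatial derivatives of $w$ solve the same equation, so each is bounded on $Q_{1/4}$. This bounds $\pi$ and the spatial derivatives of $v=w-\tilde\pi$.

We claim that $|D^jv|\le C\theta^{m+1-j}$ on $Q_\theta$ for $j\le m+2$. This is clear for $j=m+1$ and $j=m+2$. For $j\le m$ it holds at $t=0$ by Taylor's theorem. Since $|\partial_tD^jv|\le C|D^{j+2}v|$, it follows on $Q_\theta$ by downward induction on $j$.
\end{proof}

\subsection{Uniqueness of tangent maps}

Fix $\theta=\theta(n,\lambda,m)\le\frac14$ so small that $C_0|Q_1|^{1/2}\theta\le\frac14$.

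\begin{proposition}\label{p:tan}
For every $\eta>0$ there are $r_0\le r_*$ and $B$, depending only on $\eta,n,\lambda,\omega,m,\mu,r_*$, with the following property. Let $r_k=r_0\theta^k$. For each $x\in B_1$ there are homogeneous polynomials $P_0,\dots,P_m$, with $\deg P_d=d$ and $|P_d|=1$, such that for all but at most $B$ indices $k\ge0$,
\begin{equation}\label{e:tan}
\sup_{|y|\le1/2}\Big|\frac{u(x+r_ky,0)}{\kappa_k}-P_d(y)\Big|\le\eta
\end{equation}
for some $d=d(k)$ and some $\kappa_k\ge U_x(r_k)/C(n,\lambda,m)$.
\end{proposition}

\begin{proof}
Here $C$ depends only on $n,\lambda,m$. We choose, in this order, small numbers $\eta_1$, $\delta$ and $r_0$. Put $\epsilon_k=\omega(r_k)+r_k$. By the Dini condition we may assume $\sum_k\epsilon_k\le\delta^2$. Let $u_k(y,t)=u(x+r_ky,r_k^2t)$, and let $\|\cdot\|$ be the norm of $L^2(Q_1)$. At step $k$, a tilde refers to the matrix $A_k(t)=a(x,r_k^2t)$.

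\textbf{Step 1: The iteration.} We define polynomials $p_k$ of degree at most $m$, starting with $p_0=0$. Put $R_k=\|u_k-\tilde p_k\|$, so that $\|u_k\|\le C|p_k|+R_k$.

Let $v_k$ solve the equation with matrix $A_k$ in $Q_{1/2}$, with $v_k=u_k$ on the parabolic boundary. Energy estimates give $\|u_k-v_k\|_{L^2(Q_{1/2})}\le C\epsilon_k\|u_k\|$. Let $\pi_k$ be the polynomial of Lemma \ref{l:taylor} for $v_k-\tilde p_k$, and set $p_{k+1}(y)=(p_k+\pi_k)(\theta y)$. The extension $p\mapsto\tilde p$ commutes with parabolic scaling. Hence the choice of $\theta$ gives
\begin{align}
R_{k+1}&\le\tfrac14\theta^mR_k+C\epsilon_k(|p_k|+R_k),\label{e:it1}\\
|p_{k+1}^d-\theta^dp_k^d|&\le CR_k+C\epsilon_k|p_k|.\label{e:it2}
\end{align}

\textbf{Step 2: The remainder becomes small.} If $R_k>\delta|p_k|$, then $\|u_k\|\le CR_k/\delta$, and \eqref{e:it1} gives $R_{k+1}\le\frac12\theta^mR_k$. If this happens for all $k\le j$, then
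\[
U_x(r_j)\le C\delta^{-1}2^{-j}\theta^{mj}\,U_x(r_0)\le C\delta^{-1}2^{-j}\theta^{mj}(r_*/r_0)^{(n+2)/2}\,U_x(r_*).
\]
For large $j$ this contradicts \eqref{e:order}. So there is $k_1$, bounded in terms of the allowed data, with $R_{k_1}\le\delta|p_{k_1}|$. Also $p_{k_1}\ne0$, because $u_{k_1}\not\equiv0$.

Put $\xi_k=R_k/|p_k|$. If $\xi_k\le\delta$, then \eqref{e:it2} gives $|p_{k+1}|\ge\frac12\theta^m|p_k|$. By \eqref{e:it1}, $\xi_{k+1}\le\frac12\xi_k+C\epsilon_k\le\delta$. Thus $\xi_k\le\delta$ for all $k\ge k_1$, and $\sum_{k\ge k_1}\xi_k\le3\delta$. It follows that
\begin{equation}\label{e:diag}
|p_{k+1}^d-\theta^dp_k^d|\le\delta_k|p_k|\quad(k\ge k_1),\qquad\sum_{k\ge k_1}\delta_k\le C\delta.
\end{equation}

\textbf{Step 3: One degree dominates.} For $k\ge k_1$ and $0\le j<m$ let
\[
\varrho_k^j=\max_{d>j}|p_k^d|\Big/\max_{d\le j}|p_k^d|\in[0,\infty],
\]
and set $\varrho_k^{-1}=\infty$, $\varrho_k^m=0$. If $\varrho_k^j\le1/\eta_1$ and $\delta$ is small, then \eqref{e:diag} gives
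\[
\varrho_{k+1}^j\le\frac{\theta^{j+1}\varrho_k^j+C\delta/\eta_1}{\theta^j-C\delta/\eta_1}\le\frac12\varrho_k^j+\frac{\eta_1}4.
\]
So each of the conditions $\varrho_k^j\le1/\eta_1$ and $\varrho_k^j\le\eta_1$ persists as $k$ increases. Moreover, $\eta_1<\varrho_k^j\le1/\eta_1$ for at most $C\log(1/\eta_1)$ values of $k$.

Discard these values for every $j$, and discard all $k<k_1$. Each remaining $k$ belongs to one of the sets
\[
I_d=\{k\ge k_1:\varrho_k^{d-1}>1/\eta_1,\ \varrho_k^d\le\eta_1\},\qquad0\le d\le m.
\]
By persistence, each $I_d$ is an interval. For $k\in I_d$ we have $|p_k|=|p_k^d|$ and $|p_k^i|\le\eta_1|p_k|$ for $i\ne d$. By \eqref{e:diag}, $p_k^d/|p_k^d|$ changes by at most $C\delta$ over $I_d$. Let $P_d$ be its first value, or any normalized homogeneous polynomial of degree $d$ if $I_d$ is empty.

Finally put $\kappa_k=|p_k|\ge\|u_k\|/C$. The function $(u_k-\tilde p_k)/\kappa_k$ has $L^2$ norm at most $\delta$ and bounded H\"older norm on $Q_{3/4}$. So it is at most $\eta_1$ on $\bar B_{1/2}\times\{0\}$ when $\delta$ is small. This proves \eqref{e:tan} with $C\eta_1$ on the right, and we take $\eta_1=\eta/C$.
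\end{proof}

\section{Proof of the Main Theorems}\label{s:proof}

\subsection{Proof of Theorem \ref{t:dini}}

We find, at each zero, a cone that contains other zeros at only boundedly many scales. This condition appears in the work of Martikainen--Orponen \cite{MO} on big pieces of Lipschitz graphs. We need only the following elementary count.

\begin{lemma}\label{l:count}
Let $S\subset\RR^n$ be finite. Suppose that for each $x\in S$ the integer $\lfloor\log_2|x-x'|\rfloor$ takes at most $J$ values as $x'$ ranges over $S\setminus\{x\}$. Then $\#S\le C(n)^J$.
\end{lemma}

\begin{proof}
The case $J=0$ is clear. Let $\Delta>0$ be the diameter of $S$. Every $x\in S$ is at distance at least $\Delta/2$ from some point of $S$. Split $S$ into at most $C(n)$ pieces of diameter less than $\Delta/4$. Each piece satisfies the hypothesis with $J-1$, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dini}]
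Let $P_0,\dots,P_m$ be homogeneous polynomials with $\deg P_d=d$ and $|P_d|=1$. Their product does not vanish identically on the unit sphere. The set of such tuples is compact, and the $P_d$ are uniformly Lipschitz on $B_1$. Hence there are $c_1,c_2\in(0,1)$ and a finite set $\mathcal E$ of unit vectors, depending only on $n$ and $m$, with the following property. For each such tuple there is $e\in\mathcal E$ with
\begin{equation}\label{e:cone}
|P_d(y)|\ge c_1|y|^d\quad\text{for all }d,\quad\text{on }\Gamma_e=\{y:|y-(y\cdot e)e|\le c_2|y|\}.
\end{equation}
Apply Proposition \ref{p:tan} with $\eta=\frac12c_1(\theta/2)^m$. To each $x\in Z_0\cap B_1$ assign a vector $e$ for which \eqref{e:cone} holds with the polynomials at $x$. This partitions $Z_0\cap B_1$ into sets $Z^e$, $e\in\mathcal E$.

Let $x,x'\in Z^e$ with $x'-x\in\Gamma_e$ and $0<|x'-x|\le r_0/2$. Write $x'=x+r_ky$ with $\theta/2<|y|\le1/2$. Then $u(x+r_ky,0)=0$, while $|P_d(y)|\ge2\eta$ for every $d$. So \eqref{e:tan} fails, and $k$ is one of the at most $B$ exceptional indices of $x$. Including the distances between $r_0/2$ and $2$, we conclude that for each $x\in Z^e$ the integer $\lfloor\log_2|x'-x|\rfloor$ takes at most $J$ values as $x'\ne x$ ranges over $Z^e\cap(x+\Gamma_e)$. Here $J$ depends only on the data of the theorem.

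Let $0<r\le1$, and let $S\subset Z^e$ be $r$-separated. Cover $B_1$ by at most $Cr^{1-n}$ tubes parallel to $e$, each with cross-section of diameter at most $c_2r$. The difference of two points of $S$ in the same tube lies in $\Gamma_e$. By Lemma \ref{l:count}, each tube contains at most $C(n)^J$ points of $S$. Hence $Z_0\cap B_1$ is covered by at most $Cr^{1-n}$ balls of radius $r$, for every $r\le1$. Both estimates in \eqref{e:main} follow.
\end{proof}

\subsection{Proof of Theorem \ref{t:main} and Theorem \ref{t:order}}

We first show that $\Lambda<\infty$. Let $O$ be the interior of $Z_{t_0}$, and let $x\in B_2$ be a limit of points of $O$. Rescale a small cylinder $Q_{2r}(x,t_0)$ to $Q_2$. If the rescaled slice were not identically zero on $B_{3/2}$, Lemma \ref{l:subexp} would show that it cannot vanish on an open subset of $B_1$. This contradicts the choice of $x$, so $x\in O$. Thus $O$ is open and closed in $B_2$. Since $u(\cdot,t_0)\not\equiv0$, the set $O$ is empty, and $\Lambda<\infty$.

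Proposition \ref{p:lower} now gives \eqref{e:lower}. Translate $t_0$ to $0$, and enlarge $D$ so that $D^{-2}\le t_0+4$. Put $r_*=1/D$ and $m=\lceil D\rceil$. Since $U_x(r_*)^2\le C(n)r_*^{-n-2}\int_{Q_2}u^2$, estimate \eqref{e:lower} implies \eqref{e:order} with $\mu=\mu(n,D)$. Theorem \ref{t:dini} with $\omega(r)=\lambda r$ gives \eqref{e:main}. This proves Theorem \ref{t:main}.

Finally, apply Proposition \ref{p:tan} with $\eta=2^{-m-1}$. For every $x\in B_1$ and all large $k$,
\[
\sup_{B_{r_k}(x)}|u(\cdot,0)|\ge2^{-m-1}\kappa_k\ge C^{-1}\mu r_k^m\,U_x(r_*).
\]
So the slice vanishes to order at most $m$ at $x$. This completes the proof of Theorem \ref{t:order}.\qed

\begin{thebibliography}{HKM}

\bibitem[AV]{AV} Alessandrini, G., \& Vessella, S. (1988). Local behaviour of solutions to parabolic equations. Comm. Partial Differential Equations, 13, 1041--1058.

\bibitem[An]{An} Angenent, S. (1988). The zero set of a solution of a parabolic equation. J. Reine Angew. Math., 390, 79--96.

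\bibitem[CDS]{CDS} Colombini, F., De Giorgi, E., \& Spagnolo, S. (1979). Sur les \'equations hyperboliques avec des coefficients qui ne d\'ependent que du temps. Ann. Scuola Norm. Sup. Pisa, 6, 511--559.

\bibitem[DP]{DP} Del Santo, D., \& Prizzi, M. (2005). Backward uniqueness for parabolic operators whose coefficients are non-Lipschitz continuous in time. J. Math. Pures Appl., 84, 471--491.

\bibitem[DF]{DF} Donnelly, H., \& Fefferman, C. (1988). Nodal sets of eigenfunctions on Riemannian manifolds. Invent. Math., 93, 161--183.

\bibitem[EF]{EF} Escauriaza, L., \& Fern\'andez, F. J. (2003). Unique continuation for parabolic operators. Ark. Mat., 41, 35--60.

\bibitem[EFV]{EFV} Escauriaza, L., Fern\'andez, F. J., \& Vessella, S. (2006). Doubling properties of caloric functions. Appl. Anal., 85, 205--223.

\bibitem[HKM]{HKM} Hallgren, M., Koirala, R., \& Ma, Z. (2025). Structure theory of parabolic nodal and singular sets. arXiv:2511.11570.

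\bibitem[Ha]{Han} Han, Q. (1998). On the Schauder estimates of solutions to parabolic equations. Ann. Scuola Norm. Sup. Pisa, 27, 1--26.

\bibitem[HL]{HL} Han, Q., \& Lin, F.-H. (1994). Nodal sets of solutions of parabolic equations. II. Comm. Pure Appl. Math., 47, 1219--1238.

\bibitem[HS]{HS} Hardt, R., \& Simon, L. (1989). Nodal sets for solutions of elliptic equations. J. Differential Geom., 30, 505--522.

\bibitem[HJ]{HJ} Huang, Y., \& Jiang, W. (2024). The nodal sets of solutions to parabolic equations. arXiv:2406.05877.

\bibitem[KT]{KT} Koch, H., \& Tataru, D. (2009). Carleman estimates and unique continuation for second order parabolic equations with nonsmooth coefficients. Comm. Partial Differential Equations, 34, 305--366.

\bibitem[LSU]{LSU} Ladyzhenskaya, O. A., Solonnikov, V. A., \& Ural'tseva, N. N. (1968). Linear and Quasi-linear Equations of Parabolic Type. American Mathematical Society.

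\bibitem[Li]{Lin} Lin, F.-H. (1991). Nodal sets of solutions of elliptic and parabolic equations. Comm. Pure Appl. Math., 44, 287--308.

\bibitem[Lo]{Log} Logunov, A. (2018). Nodal sets of Laplace eigenfunctions: polynomial upper estimates of the Hausdorff measure. Ann. of Math., 187, 221--239.

\bibitem[MO]{MO} Martikainen, H., \& Orponen, T. (2018). Characterising the big pieces of Lipschitz graphs property using projections. J. Eur. Math. Soc., 20, 1055--1073.

\bibitem[Mi]{Mil} Miller, K. (1974). Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients. Arch. Rational Mech. Anal., 54, 105--117.

\bibitem[NV]{NV} Naber, A., \& Valtorta, D. (2017). Volume estimates on the critical sets of solutions to elliptic PDEs. Comm. Pure Appl. Math., 70, 1835--1897.

\bibitem[Pl]{Pl} Pli\'s, A. (1963). On non-uniqueness in Cauchy problem for an elliptic second order differential equation. Bull. Acad. Polon. Sci., 11, 95--100.

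\bibitem[Po]{Poon} Poon, C.-C. (1996). Unique continuation for parabolic equations. Comm. Partial Differential Equations, 21, 521--539.

\bibitem[WZ]{WZ} Wang, M., \& Zhang, C. (2026). Observability from measurable sets for heat equations with bounded space-time potentials. arXiv:2611.16811.

\bibitem[XYZ]{XYZ} Xu, L., Yau, S.-T., \& Zhang, C. (2026). Nodal sets of Laplace eigenfunctions: sharp exponents in polynomial upper bounds for the Hausdorff measure. arXiv:2612.37358.

\end{thebibliography}
\end{document}
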